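\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MAINTHM}{Theorem}
\renewcommand{\theMAINTHM}{\Alph{MAINTHM}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\vol}{vol}

\title{Counting Ergodic Measures on Arational Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bestvina, Field and Kwak showed that the largest number of ergodic length
measures on an arational $F_n$-tree lies between $2n-6$ and $2n-1$, and that
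the same holds for ergodic dual currents. We give a short proof of both
theorems. It also shows that for $n\ge3$ both numbers equal $2n-2$, if the
boundary current of a surface is not counted.
\end{abstract}

\maketitle

\section*{Introduction}

The transverse measures of a filling lamination on a hyperbolic surface form,
up to scale, a simplex spanned by the ergodic ones. The largest such simplex
has as many vertices as a pants decomposition has curves. Gabai \cite{Gab}
constructed examples of this size, and the matching bound goes back to Levitt
\cite{Lev}.

For the free group $F_n$, the part of filling laminations is played by the
\emph{arational} trees in the boundary of Outer space. Guirardel \cite{Gui}
proved that such a tree has at most $3n-4$ ergodic length measures up to scale.
Martin \cite{Mar} and Mann--Reynolds \cite{MR} found examples with more than
one that do not come from surfaces. Bestvina--Field--Kwak \cite{BFK} placed the
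maximum in $[2n-6,2n-1]$ for $n\ge5$. We reprove this in a sharp form.

\begin{MAINTHM}\label{thm:A}
For $n\ge3$, the largest number of projective classes of ergodic length
measures on an arational $F_n$-tree is $2n-2$.
\end{MAINTHM}

A tree $T$ has a second simplex, made of the currents $\mu$ with
$\langle T,\mu\rangle=0$. Coulbois--Hilion \cite{CH} bounded its number of
vertices by $3n-5$ when $T$ is free with dense orbits. For arational trees,
\cite{BFK} again gives the interval $[2n-6,2n-1]$.

\begin{MAINTHM}\label{thm:B}
For $n\ge3$, the largest number of projective classes of nonatomic ergodic
currents dual to an arational $F_n$-tree is $2n-2$.
\end{MAINTHM}

Both maxima are attained by free actions. An arational tree has an atomic
ergodic dual current only if it comes from a surface, and then it has just one
up to scale, the boundary curve. If that current is counted too, the maximum is
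$2n-2$ or $2n-1$. So the two main theorems of \cite{BFK} follow under either
convention.

Both lower bounds come from one recursion \eqref{eq:rec}, which defines a
sequence $(x_s)_{s\in\Z}$ in $F_n$ with one large exponent per step. Its
negative end gives the length measures and its positive end gives the currents.
Arationality only asks that the exponents be large, so nothing has to be
inserted into the sequence afterwards. The recursion is modelled on the curve
sequences of Leininger--Lenzhen--Rafi \cite{LLR} and
Brock--Leininger--Modami--Rafi \cite{BLMR}, which are close to Gabai's
construction. Forcing independence by rapidly growing matrix entries goes back
to Keane \cite{Kea}. Our graph is a pared-down relative of the one in
\cite{BFK}, and we treat subgroups one at a time as in \cite{MR,BFK}.

For the upper bounds we keep two ideas of \cite{BFK}: witness loops, and a
count by Euler characteristic. We find the loops by a pigeonhole argument in a
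single graph. This replaces the transverse decomposition of
Namazi--Pettet--Reynolds \cite{NPR}, along with their identification of
measures on a sequence with measures on its limit. The sequences we need are
built one fold at a time, without the Lipschitz metric or the free factor
complex. The step from $2n-1$ to $2n-2$ comes from following circles through
consecutive folds, in the spirit of Damron--Fickenscher's work on Rauzy graphs
\cite{DF}. No result of \cite{BFK} or \cite{NPR} is used.

Section~\ref{sec:prelim} states the results we quote and introduces the
recursion. Sections~\ref{sec:fold} and~\ref{sec:unfold} build the two examples,
and Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:arat}
shows that the examples are free and arational.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$ and $k=2n-2$. An element of $F_n$ is \textbf{primitive} if
it belongs to a basis.

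\subsection{Trees, length measures and currents}

Let $cv_n$ be the space of minimal free simplicial metric $F_n$-trees. Let
$\ov{cv}_n$ be the space of nontrivial minimal trees whose translation length
functions $\|\cdot\|_T$ are limits of those in $cv_n$. A tree in
$\partial cv_n=\ov{cv}_n\setminus cv_n$ is \textbf{arational} if every proper
free factor acts on it freely and discretely.

A \textbf{length measure} on $T$ is an $F_n$-invariant family of finite Borel
measures on the compact arcs of $T$, compatible with restriction. A
\textbf{current} is a Radon measure on $\partial^2F_n$ invariant under $F_n$
and the flip. There is a continuous pairing $\langle T,\mu\rangle$ between
$\ov{cv}_n$ and currents, linear in $\mu$, such that
$\langle T,\eta_g\rangle=\|g\|_T$ for the counting current $\eta_g$ of $g$
\cite[Theorem A]{KL1}. We call $\mu$ \textbf{dual} to $T$ if
$\langle T,\mu\rangle=0$. This holds exactly when $\mu$ is supported in the
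dual lamination $L(T)$ \cite[Theorem 1.1]{KL2}.

We quote the following structure theory, which rests on \cite{Rey,CHR}.

\begin{proposition}[{\cite[Propositions 4.1 and 4.2, Theorem 4.4, Remark 4.6]{BR}}]
\label{prop:BR}
Let $T$ be arational.
\begin{enumerate}
\item $T$ is indecomposable. In particular, every orbit meets every
nondegenerate arc.
\item No leaf of $L(T)$ is carried by a proper free factor. If $T$ is free,
then $L(T)$ has no periodic leaf. Otherwise $T$ is dual to a lamination on a
surface with one boundary curve, and that curve gives the only periodic leaves.
\item The third Cantor--Bendixson derivative $L$ of $L(T)$ is the support of a
nonzero current that is a limit of multiples of counting currents of primitive
elements.
\end{enumerate}
\end{proposition}

By (1), length measures on $T$ have no atoms. Atoms of currents lie on periodic
leaves, so (2) justifies the remark after Theorem~\ref{thm:B}. Since
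$L(T)\setminus L$ is countable, nonatomic dual currents are supported in $L$.

A length measure or a current is \textbf{ergodic} if it spans an extremal ray.
Two nonproportional ergodic measures are mutually singular, because their
minimum is invariant. The length measures on an arational tree form a
finite-dimensional cone spanned by the ergodic ones
\cite[Corollary 5.4]{Gui}. By Krein--Milman, the dual currents form the closed
cone spanned by the ergodic ones. So for the lower bounds it suffices to find
$k$ linearly independent elements of these cones.

\subsection{Bounded backtracking}

For $T\in\ov{cv}_n$ and a basis $X$, put
\[
V_X(p)=\sum_{x\in X}d(p,xp),\qquad V_X=\inf_{p\in T}V_X(p).
\]
The bounded backtracking lemma says that if $uv$ is a reduced word over $X$,
then $up$ lies within $V_X(p)$ of $[p,uvp]$; see \cite[Lemma 3.1]{BFH} and
\cite[Section 2]{LL}. Thus $d(p,uvp)\ge d(p,up)+d(p,vp)-2V_X(p)$. By the
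\textbf{cyclic word} of $g$ we mean its cyclically reduced form. If it contains
$x^m$ with $x\in X$, then applying this inequality to high powers of $g$ gives
\begin{equation}\label{eq:bbt}
\|g\|\ \ge\ |m|\,\|x\|-4V_X .
\end{equation}

\subsection{The recursion}

Fix a basis $x_0,\dots,x_{n-1}$ and positive integers $M_s$, $s\in\Z$. Define
$x_s$ for all $s\in\Z$ by
\begin{equation}\label{eq:rec}
x_{s+n-1}=w_s\,x_s^{M_s}\,x_{s-1}\,x_s^{-M_s-1}\,w_s^{-1},
\qquad w_s=x_{s+n-3}\cdots x_{s+2}\,x_{s+1},
\end{equation}
where $w_s=1$ if $n=3$. This can be solved for $x_{s-1}$, so every
$X_s=\{x_s,\dots,x_{s+n-1}\}$ is a basis. We write $V_s$ for $V_{X_s}$. Note
that
\begin{equation}\label{eq:conj}
x_{s+n-1}\ \text{ is conjugate to }\ x_{s-1}x_s^{-1}.
\end{equation}

We choose $M_0,M_{-1},\dots$ in this order, and separately $M_1,M_2,\dots$ in
this order. A statement holds \textbf{for fast exponents} if it holds whenever
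each $M_s$ exceeds a threshold depending on the choices before it. Finitely
many such statements can be arranged at once. Of the two bases $X_{s-1}$ and
$X_s$, the one with index nearer to $0$ is the \textbf{inner} basis of step
$s$, and the other is the \textbf{outer} basis. The inner basis is known before
$M_s$ is chosen.

For $X=X_{s-1}$ or $X_s$, let $\pow_s(g,X)$ be the largest $|m|$ such that
$x_s^m$ occurs in the cyclic word of $g$ over $X$. For a tree $T$, with $X$ the
outer basis of step $s$, put
\[
c_s(T)=\inf\{\|g\|_T:\ \pow_s(g,X)\ge M_s/2\}.
\]
By \eqref{eq:bbt},
\begin{equation}\label{eq:cs}
M_s\|x_s\|\ge10V_X\quad\Longrightarrow\quad c_s(T)\ge V_X .
\end{equation}

Step $s$ is essentially a power of the Dehn twist in the splitting
$F_n=P_s*_{\langle x_s\rangle}Q_s$, where
\[
P_s=\langle x_{s-1},x_s\rangle=\langle x_s,\,w_s^{-1}x_{s+n-1}w_s\rangle,
\qquad Q_s=\langle x_s,\dots,x_{s+n-2}\rangle .
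\]

\begin{lemma}[Twisting]\label{lem:twist}
If $g$ is conjugate into neither $P_s$ nor $Q_s$, then
\[
\pow_s(g,X_{s-1})+\pow_s(g,X_s)\ge M_s .
\]
\end{lemma}

\begin{proof}
Write $x=x_s$ and $M=M_s$. The cyclic word of $g$ over $X_{s-1}$ uses $x_{s-1}$
and one of $x_{s+1},\dots,x_{s+n-2}$. So it has a subword
$zx^mx_{s-1}^{\pm1}$, where $m\in\Z$ and $z$ or $z^{-1}$ is one of the latter
letters. Substitute $x_{s-1}=x^{-M}yx^{M+1}$, where
$y=w_s^{-1}x_{s+n-1}w_s$. The exponent of $x$ between two mutually inverse
letters does not change, so only letters $x^{\pm1}$ cancel. Our subword becomes
$zx^{m-M}y$ or $zx^{m-M-1}y^{-1}$. Replacing $y$ by $x_{s+n-1}$ changes the
basis only within the second factor of
$\langle x\rangle*\langle x_{s+1},\dots,x_{s+n-1}\rangle$, so it leaves the
powers of $x$ alone.
\end{proof}

\subsection{Folding and unfolding sequences}\label{ssec:tt}

Let $G$ be the graph with vertices $v_0,\dots,v_{n-1}$, a loop $b_i$ at each
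$v_i$, and an edge $a_i$ from $v_{i-1}$ to $v_i$ for $1\le i\le n-1$. We also
number its edges as
\[
(e_0,\dots,e_k)=(b_0,\dots,b_{n-1},a_1,\dots,a_{n-1}).
\]
Let $G_s$ be a copy of $G$, marked so that $b_i$ reads $x_{s+i}$ once the
$a$-edges are collapsed. By \eqref{eq:rec}, the change of marking is realized
by the surjective map $f_s:G_s\to G_{s-1}$ with
\begin{align*}
f_s(e_i)&=e_{i+1}\qquad(i\ne n-1,k),\\
f_s(b_{n-1})&=\bar a_1\,b_0\,a_1\,\bar b_1,\\
f_s(a_{n-1})&=\bar a_{n-1}\,b_{n-2}\,\bar a_{n-2}\cdots b_2\,\bar a_2\,b_1^{M_s}.
\end{align*}
For $n=3$ the last path is $\bar a_2b_1^{M_s}$.

Sort the directions at each $v_i$ into three types: $b_i$, $\bar b_i$, and
those along $a$-edges. A path is \textbf{legal} if each of its turns has two
different types. Legal paths are immersed, and the image of every edge is
legal. The map $f_s$ preserves types at $v_0,\dots,v_{n-2}$. At $v_{n-1}$ it
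sends the directions $\bar a_{n-1},b_{n-1},\bar b_{n-1}$ to
$\bar b_1,\bar a_1,b_1$. Hence \emph{$f_s$ takes legal paths to legal paths}.

\section{Lower Bound $2n-2$: Folding Sequence}\label{sec:fold}

Here we use the half $G_0\to G_{-1}\to\cdots$ of the sequence.

\begin{theorem}\label{thm:fold}
For fast exponents there is a tree $T^-\in\partial cv_n$ with $k$ linearly
independent length measures and with $c_s(T^-)>0$ for all $s\le0$.
\end{theorem}

\begin{proof}
\emph{Edge lengths.} Choose positive numbers $q_1,\dots,q_k$, and put
$q_s=q_{s+k}/(2M_s)$ for $s\le0$. Let $\theta_j=q_{j-1}/q_j$. For suitable
$q_1,\dots,q_k$ and fast exponents,
\[
\sum_{j\le k}\theta_j\le\frac1{160n^2}.
\]
We look for edge lengths $\lambda_s$ on $G_s$, $s\le0$, with
$\lambda_s(e)=\lambda_{s-1}(f_s(e))$. Write
\[
\lambda_s(e_i)=q_{s+i}\,u_s(i)\quad(i<n),\qquad
\lambda_s(e_i)=\tfrac12q_{s+i}\,u_s(i)\quad(i\ge n).
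\]
The condition becomes
\[
u_s=(S+E_s)u_{s-1},\qquad\text{where }\
S\big(u(0),\dots,u(k)\big)=\big(u(1),\dots,u(k),u(1)\big).
\]
The matrix $E_s$ is nonnegative and has two nonzero rows. Row $n-1$ has two
nonzero entries, each at most $\theta_{s+n-1}$. Row $k$ has at most $k$, each
at most $2\theta_{s+k}$. In the operator norm of $\ell^\infty$ we have
$\|S\|=1$ and $\sum_s\|E_s\|\le1/(40n)$, so $\prod_s(1+\|E_s\|)<1+1/k$.

For $1\le r\le k$, let $\pi^r_s(i)$ be $1$ if $s+i\equiv r\pmod k$ and $0$
otherwise. Then $\pi^r_s=S\pi^r_{s-1}$. Hence the vectors
$(S+E_s)\cdots(S+E_{t+1})\pi^r_t$ increase as $t\to-\infty$. Their limits
$u^r_s$ form a solution, with
\[
0\le u^r_s(i)-\pi^r_s(i)<1/k .
\]
Let $\lambda^r_s$ be the corresponding lengths. The matrix
$(u^r_0(i))_{1\le r,i\le k}$ differs from the identity by a matrix of norm less
than $1$. So $\lambda^1_0,\dots,\lambda^k_0$ are linearly independent. Put
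$\lambda_s=\sum_r\lambda^r_s$. Its coordinates satisfy $1\le u_s(i)\le2$.

\emph{The limit tree.} Give $G_s$ the metric $\lambda_s$, and make $f_s$
locally isometric on edges. The metrics of the universal covers $\wt G_s$ pull
back to pseudometrics $d_s$ on $\wt G_0$, which decrease to a limit $d$ as
$s\to-\infty$. The associated metric space $T^-$ is connected and
$0$-hyperbolic, so it is an $\R$-tree. Each $\wt G_s$ maps onto it by a
$1$-Lipschitz equivariant map that is isometric on legal paths.

Every edge lies on a legal loop, so $T^-$ is a union of axes and is minimal.
Also $\|g\|_{T^-}=\inf_s\|g\|_{G_s}$, so $T^-\in\ov{cv}_n$. Finally
$\|x_s\|_{T^-}=\lambda_s(b_0)\in[q_s,2q_s]$ tends to $0$, so $T^-\notin cv_n$.

\emph{Length measures.} Spread $\lambda^r_s(e)$ uniformly over each edge $e$ of
$G_s$, and pull back to $\wt G_0$. This gives invariant pseudometrics $d^r_s$
with $\sum_rd^r_s=d_s\le d_0$. By Arzel\`a--Ascoli, along a subsequence they
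converge to pseudometrics $d^r$ with $\sum_rd^r=d$. These descend to $T^-$.
Each $d^r$ is additive along arcs, because equality in the triangle inequality
for $d$ forces equality for every summand. So $d^r$ defines a length measure.
It gives the image of an edge $e$ of $\wt G_0$ the mass $\lambda^r_0(e)$, so
the $k$ measures are linearly independent.

\emph{The constants $c_s$.} Each element of the outer basis $X_{s-1}$ is a loop
at $v_0$ in $G_{s-1}$ that crosses each edge at most twice. Therefore, in
$T^-$,
\[
0<V_{s-1}\le2n\vol(G_{s-1})\le8n^2q_{s+k-1}
=16n^2\theta_{s+k}M_sq_s\le\tfrac1{10}M_s\|x_s\| .
\]
Now \eqref{eq:cs} gives $c_s(T^-)>0$.
\end{proof}

\section{Lower Bound $2n-2$: Unfolding Sequence}\label{sec:unfold}

We turn to the half $\cdots\to G_1\to G_0$.

\begin{theorem}\label{thm:unfold}
For fast exponents there is a tree $T^+\in\partial cv_n$ with $k$ linearly
independent dual currents and with $c_s(T^+)>0$ for all even $s>0$.
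\end{theorem}

The tree will be a limit of Cayley trees, controlled by the next lemma. Put
$C=\max(n,22)$, and require $M_s\ge C(4M_{s-1}+25)$ for all $s\ge2$.

\begin{lemma}\label{lem:twostep}
Let $s\ge2$, and suppose that $V_s\le C\|x_s\|$ in a tree $T\in cv_n$. Then
\[
V_{s-2}\le C\|x_{s-2}\|\qquad\text{and}\qquad V_s\le V_{s-2}\le11M_sV_s .
\]
\end{lemma}

\begin{proof}
For every $t$, \eqref{eq:rec} gives
\begin{equation}\label{eq:back}
x_{t-1}=x_t^{-M_t}\,\big(w_t^{-1}x_{t+n-1}w_tx_t\big)\,x_t^{M_t}.
\end{equation}
The middle word uses each letter of $X_t$ at most twice, and
$d(p,x^mp)\le|m|\,\|x\|+d(p,xp)$ for every isometry $x$ of a tree. Hence
\[
\|x_{t-1}\|\le2V_t,\qquad V_{t-1}\le2M_t\|x_t\|+5V_t .
\]
Taking $t=s$ and $t=s-1$, we get
\[
V_{s-2}\le10M_s\|x_s\|+(4M_{s-1}+25)V_s\le11M_s\|x_s\| .
\]
By \eqref{eq:back}, the cyclic word of $x_{s-2}$ over $X_{s-1}$ is
$w_{s-1}^{-1}x_{s+n-2}w_{s-1}x_{s-1}$. So Lemma~\ref{lem:twist} applies and
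gives $\pow_s(x_{s-2},X_s)\ge M_s-1$. By \eqref{eq:bbt} and $M_s\ge10C$,
\[
\|x_{s-2}\|\ge M_s\|x_s\|-5V_s\ge\tfrac12M_s\|x_s\|\ge V_s .
\]
Since $\|x_t\|\le V_t$ for every $t$, the last two displays prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfold}]
\emph{The tree.} For even $N>0$, let $T_N$ be the Cayley tree of $X_N$, scaled
so that $V_0=1$. It satisfies $V_N=n\|x_N\|$. By Lemma~\ref{lem:twostep} and
downward induction, for every even $s\in[0,N]$,
\[
V_s\le C\|x_s\|,\qquad \kappa_s\le V_s\le1,
\]
where $\kappa_s>0$ does not depend on $N$. Since $V_0=1$ and $\|x_0\|\ge1/C$, a
subsequence of the length functions converges to a nonzero limit. This defines
$T^+\in\ov{cv}_n$.

For even $s>0$ and $N\ge s$, \eqref{eq:cs} gives $c_s(T_N)\ge\kappa_s$. Hence
$c_s(T^+)\ge\kappa_s$. Every $x_j$ with $j\ge0$ lies in some $X_s$ with $s\ge0$
even, so $\|x_j\|_{T^+}\le1$.

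\emph{The currents.} Let $|g|$ be the length of the cyclic word of $g$ over
$X_0$, and put $\nu_j=\eta_{x_j}/|x_j|$. By \eqref{eq:conj}, the conjugacy
classes of $x_1,\dots,x_k$ are those of
\[
x_1,\ \dots,\ x_{n-1},\qquad x_0x_1^{-1},\ \dots,\ x_{n-2}x_{n-1}^{-1}.
\]
In $G_0$, the $j$th of these crosses $e_j$ and no later edge. So
$\nu_1,\dots,\nu_k$ are linearly independent. Metrize the compact set of
currents of length $1$ with respect to $X_0$. Choose $\rho>0$ so that
independence survives moving each $\nu_j$ by at most $\rho$.

For $s\ge1$, \eqref{eq:conj} shows that $x_{s+k}$ is conjugate to
\[
x_{s+n-2}\,x_{s+n-1}^{-1}
=x_{s+n-2}\,w_s\,x_s^{M_s+1}\,x_{s-1}^{-1}\,x_s^{-M_s}\,w_s^{-1}.
\]
This is a cyclically reduced word over the inner basis $X_{s-1}$, and only
boundedly many of its letters differ from $x_s^{\pm1}$. So $\nu_{s+k}\to\nu_s$
as $M_s\to\infty$ with the earlier exponents fixed. For fast exponents,
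$\nu_{s+k}$ is therefore within $2^{-s}\rho$ of $\nu_s$, and $|x_{s+k}|\ge s$.

Thus the limits $\mu_r=\lim_{j}\nu_{r+jk}$, $1\le r\le k$, exist and are
linearly independent. They are dual to $T^+$, because
$\langle T^+,\nu_j\rangle\le1/|x_j|\to0$. In particular $T^+\notin cv_n$.
\end{proof}

\section{Upper Bound $2n-2$}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Up to scale, an arational tree $T$ has at most $2n-2$ ergodic length measures
and at most $2n-2$ nonatomic ergodic dual currents.
\end{theorem}

A \textbf{core graph} is a finite connected graph without vertices of valence
less than $2$. Its \textbf{branch vertices}, those of valence at least $3$, cut
it into \textbf{natural edges}. In rank $n$ there are at most $3n-3$ of these.
A \textbf{fold} identifies two segments that have a common initial point,
disjoint interiors and distinct terminal points. It is a homotopy equivalence.

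Put $K=2n-1$ and $\eps=1/(12n^2)$.

\begin{definition}
A \textbf{separated system} on a core graph of rank $n$ consists of nonnegative
weights $\lambda_1,\dots,\lambda_K$ on the natural edges, and immersed paths
$\gamma_1,\dots,\gamma_K$ made of natural edges, such that
\[
\lambda_j(\gamma_i)<\eps\lambda_i(\gamma_i)\qquad\text{and}\qquad
\lambda_i(e)<\eps\lambda_i(\gamma_i)
\]
for all $i$, all $j\ne i$ and every natural edge $e$. The weight of a path
counts edges with multiplicity.
\end{definition}

We first show that $K$ ergodic measures of either kind give separated systems
on all but finitely many graphs of a sequence of folds. Then we show that this
is impossible.

\subsection{Setup for the unfolding sequence}

Let $L$ be as in Proposition~\ref{prop:BR}, and realize its leaves as immersed
lines in the rose $R$ of a basis. In this subsection, graphs are finite and
come with maps to $R$ that send edges to edges. Lengths count edges. By
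compactness, a leaf lifts to such a graph if all of its finite segments do.
Compactness and Proposition~\ref{prop:BR}(2) also give:
\begin{itemize}
\item[($*$)] If $\pi_1$ of a connected graph injects onto a proper, possibly
trivial, free factor, then the leaf segments that lift to the graph have
bounded length.
\end{itemize}

\begin{lemma}\label{lem:unfoldseq}
There are core graphs $\cdots\to\G_2\to\G_1\to\G_0=R$ such that each map folds
two edges and every leaf of $L$ lifts to every $\G_t$. Given $\beta>0$, for all
large $t$ a lifted leaf segment of length $N$ visits branch vertices of $\G_t$
at most $\beta N+O_t(1)$ times.
\end{lemma}

\begin{proof}
Suppose that $\G_t$ is built. By Proposition~\ref{prop:BR}(3), there are
immersed loops $\omega_j$ in $\G_t$, representing primitive elements, such that
each leaf segment is read along $\omega_j^{\pm1}$ for all large $j$. Their
lengths tend to infinity by $(*)$.

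Extend $\omega_j$ to a basis. This gives a homotopy equivalence from a
subdivided rose to $\G_t$ whose first petal reads $\omega_j$. By Stallings
\cite{Sta}, it factors into folds of two edges. Follow the image of the first
petal through these folds, and let $\Delta_j$ be the last image that does not
embed in $\G_t$. It is a core graph with at most one more edge than $\G_t$. So
after passing to a subsequence, $\Delta_j\to\G_t$ is a fixed map
$\Delta\to\G_t$, and every leaf lifts to $\Delta$.

Since $\Delta$ is a subgraph of a marked graph, $\pi_1\Delta$ is a free factor.
By $(*)$ it is $F_n$. So $\Delta\to\G_t$ is a homotopy equivalence, and hence
onto. It is also a noninjective restriction of one fold. Identifying only two
vertices would raise the rank, so it is a fold. Put $\G_{t+1}=\Delta$.

Suppose that the second statement fails for infinitely many $t$. Along a
subsequence, the graphs $\G_t$ are homeomorphic, and each natural edge either
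reads a fixed word in $R$ or has length tending to infinity. Long edges exist,
since $\G_t$ has $n+t$ edges. So the fixed edges form a proper subgraph, and
$(*)$ applies to its components. A lifted leaf segment therefore visits
boundedly many branch vertices between consecutive long edges, with a bound
independent of $t$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:unfoldsep}
Suppose that $L$ supports pairwise nonproportional ergodic currents
$\mu_1,\dots,\mu_K$, and let $r_0>0$. For all large $t$, the graph $\G_t$ has a
separated system whose paths are lifted leaf segments and whose weights vanish
on natural edges shorter than $r_0$.
\end{lemma}

\begin{proof}
View the $\mu_i$ as mutually singular probability measures on bi-infinite
reduced words, invariant under shift and inversion. Put $\delta=\eps/3$. By
regularity, they give mass more than $1-\delta$ to pairwise disjoint compact
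sets, invariant under inversion. A long central subword tells these sets apart.
So for some $r\ge r_0$ there are pairwise disjoint sets $W_i$ of words of
length $r$, closed under inversion, with $\mu_i(W_i)>1-\delta$.

Take $t$ large as in Lemma~\ref{lem:unfoldseq} with $\beta=\delta/r$. Let
$\lambda_i(e)$ count the occurrences of words of $W_i$ along $e$. By averaging
over $\mu_i$, for each $N$ there is a leaf segment with $N$ subwords of length
$r$, at least $(1-\delta)N$ of which lie in $W_i$. Lift it to $\G_t$, and trim
its ends to get a path $\gamma_i$ made of natural edges. Each visit to a branch
vertex breaks fewer than $r$ subwords, so
\[
\lambda_i(\gamma_i)\ge(1-2\delta)N-O_t(1),\qquad
\lambda_j(\gamma_i)\le\delta N\quad(j\ne i).
\]
For large $N$ this is a separated system.
\end{proof}

\subsection{Setup for the folding sequence}

Let $\G$ be a marked graph with an equivariant map $\wt\G\to T$ that is
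injective on natural edges. A length measure $\lambda$ on $T$ then pulls back
to a measure on $\G$, which we also call $\lambda$.

\begin{lemma}\label{lem:foldseq}
There is a sequence of folds $\G_0\to\G_1\to\cdots$ of marked core graphs, with
compatible equivariant maps $\wt\G_t\to T$ injective on natural edges, such
that $\lambda(\G_t)\to0$ for every length measure $\lambda$.
\end{lemma}

\begin{proof}
Primitive elements are hyperbolic in $T$. Take a basis and a point $p$ on the
axis of its first element. Let $\G_0$ be the rose, with the petal $y$ mapped to
$[p,yp]$. Every point of $\wt\G_0$ is interior to an arc that embeds in $T$.
This property survives folds compatible with the map to $T$. It rules out
vertices of valence $1$, and it makes the map injective on natural edges.

The map $\wt\G_t\to T$ is onto by minimality, and it is not injective because
$T\notin cv_n$. So two oriented natural edges $e,e'$ at some vertex have images
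with a common initial segment. Identify them as far as their images agree, to
obtain $\G_{t+1}$. This is a fold. Indeed, if $e'=\bar e$, then the loop $e$ is
primitive, hence hyperbolic, and the two segments stop short of its midpoint.
Otherwise their terminal points can agree only if $e\bar e'$ is a loop that is
elliptic in $T$. Such a loop crosses $e$ once, so it would be primitive.

For $z\in\G_0$, let $z_t$ be its image in $\G_t$, and let $N_t(z)$ be the
number of preimages of $z_t$ in $\G_0$. This number is nondecreasing in $t$.
Since $\lambda$ has no atoms,
\[
\lambda(\G_t)=\int_{\G_0}\frac{d\lambda}{N_t}.
\]
So it suffices to show that $N_t(z)\to\infty$ whenever no $z_t$ is a branch
vertex or the end of a fold. This excludes only countably many $z$.

If $N_t(z)$ is bounded, then from some time $t_0$ on no fold involves $z_t$.
Cut $\G_{t_0}$ open at $z_{t_0}$. Infinitely many folds take place in the
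successive images of one component $\Delta$. The group $A=\pi_1\Delta$ is a
proper free factor, so it acts freely and discretely on $T$. Hence the image of
$\wt\Delta$ in $T$, modulo $A$, is a finite graph $\Delta'$. Subdivide so that
$\Delta\to\Delta'$ sends edges to edges.

Each of our folds stops only at a vertex or over a branch vertex of $\Delta'$.
So it identifies whole edges of this subdivision and lowers their number. That
cannot happen infinitely often.
\end{proof}

\begin{lemma}\label{lem:foldsep}
If $T$ has pairwise nonproportional ergodic length measures
$\lambda_1,\dots,\lambda_K$, then $\G_t$ has a separated system for all large
$t$.
\end{lemma}

\begin{proof}
The $\lambda_i$ are mutually singular on $\G_0$. They are nonzero there, since
every arc of $T$ is covered by finitely many images of edges. By
differentiation of measures, there are arcs $I_i$ inside edges of $\G_0$ with
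$\lambda_j(I_i)<\frac\eps2\lambda_i(I_i)$ for all $j\ne i$. The image of $I_i$
in $\G_t$ is an immersed path. Trim its ends to get a path $\gamma_i$ made of
natural edges. Then
\[
\lambda_i(\gamma_i)\ge\lambda_i(I_i)-2\lambda_i(\G_t),\qquad
\lambda_j(\gamma_i)\le\lambda_j(I_i),\qquad
\lambda_i(e)\le\lambda_i(\G_t).
\]
Since $\lambda_i(\G_t)\to0$, this is a separated system for large $t$.
\end{proof}

\subsection{Upper bound $2n-2$}

The loops $\alpha_i$ below play the role of the witness loops of \cite{BFK}.

\begin{lemma}\label{lem:circles}
A core graph $\G$ of rank $n$ with a separated system contains $n$ pairwise
disjoint circles. For each of them there is an $i$ such that the circle has
positive $\lambda_i$-weight and $\gamma_i$ takes all of its turns.
\end{lemma}

\begin{proof}
Choose a natural edge $h_i$ that contributes the most to $\lambda_i(\gamma_i)$.
Renumber so that $\lambda_1(h_1)\le\dots\le\lambda_K(h_K)$. Let $N_{ij}$ be the
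number of times $\gamma_i$ crosses $h_j$. Then
$\lambda_i(\gamma_i)\le3nN_{ii}\lambda_i(h_i)$. Since
$\lambda_i(h_i)<\eps\lambda_i(\gamma_i)$, we get $1<3n\eps N_{ii}$. For $j>i$,
\[
N_{ij}\lambda_i(h_i)\le N_{ij}\lambda_j(h_j)\le\lambda_j(\gamma_i)
<\eps\lambda_i(\gamma_i),
\]
so $N_{ij}<3n\eps N_{ii}$. In particular $h_j\ne h_i$.

Delete from $\gamma_i$ all crossings of the edges $h_j$ with $j>i$. Fewer than
$3n\eps KN_{ii}<N_{ii}/2$ pieces remain. So some piece crosses $h_i$ at least
three times, and hence twice in the same direction. Closing it up gives an
immersed loop $\alpha_i$ that crosses $h_i$, avoids $h_j$ for $j>i$, and takes
only turns of $\gamma_i$.

Let $H_i$ be the subgraph $\alpha_1\cup\dots\cup\alpha_i$, with
$H_0=\emptyset$. Then $h_i$ lies in $H_i$ but not in $H_{i-1}$. All valences in
$H_i$ are at least $2$, so the integers
\[
-\chi(H_i)=\tfrac12\sum_{v\in H_i}\big(\operatorname{val}_{H_i}(v)-2\big)
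\]
are nondecreasing and lie between $0$ and $-\chi(\G)=n-1$. Hence
$\chi(H_i)=\chi(H_{i-1})$ for at least $K-(n-1)=n$ indices $i$. For such an
$i$, old vertices keep their valence and new vertices have valence $2$. So
$\alpha_i$ covers a circle disjoint from $H_{i-1}$.
\end{proof}

\begin{lemma}\label{lem:same}
Let $\G\to\G'$ be a fold of graphs of rank $n$, each containing $n$ disjoint
circles. Then the two families of circles represent the same conjugacy classes,
up to inversion.
\end{lemma}

\begin{proof}
Fold halfway to obtain a graph $\G''$ containing a tripod. Collapsing the
folded leg gives $\G$, and collapsing the other two legs gives $\G'$. Disjoint
circles lift to disjoint circles under the collapse of a tree, so both families
lift to $\G''$. A connected graph of rank $n$ with $n$ disjoint circles
contains no other circle. So the two lifted families coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
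Suppose that there are $K$ pairwise nonproportional measures of one of the two
kinds. Take the corresponding sequence $(\G_t)$. By the lemmas above, for all
large $t$ the graph $\G_t$ has exactly $n$ circles, and they represent a fixed
set of primitive conjugacy classes.

For length measures, these classes have translation length in $T$ at most the
Lebesgue measure of $\G_t$, which tends to $0$. So they are elliptic, contrary
to arationality.

For currents, fix any $r_0$. By Lemmas~\ref{lem:unfoldsep}
and~\ref{lem:circles}, for large $t$ the circles have length at least $r_0$,
and all their turns are taken by leaves. So they read cyclically reduced words
in $R$ of length at least $r_0$. This is impossible when $r_0$ exceeds the
lengths of the fixed classes.
\end{proof}

\section{Arationality and Freeness}\label{sec:arat}

We return to the trees $T^\pm$ of Theorems~\ref{thm:fold}
and~\ref{thm:unfold}.

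\begin{theorem}\label{thm:arat}
For fast exponents, every subgroup $A<F_n$ of rank less than $n$ satisfies
$\inf\{\|g\|_{T^\pm}:1\ne g\in A\}>0$. In particular, $T^-$ and $T^+$ are free
and arational.
\end{theorem}

Lemma~\ref{lem:twist} says nothing about elements of $P_s$ and $Q_s$. The next
lemma shows that they are twisted at a nearby step.

\begin{lemma}\label{lem:elliptic}
\begin{enumerate}
\item If $t\le j-k$, then $\pow_t(x_j,X_{t-1})\ge M_t$.
\item If $g\ne1$ is conjugate into $P_s$ or $Q_s$, then
$\pow_t(g,X_{t-1})\ge M_t$ for some $t\in[s-k-1,s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $x_j$ is the legal loop $e_0$ in $G_j$, so all its images are
immersed. Under each map of Section~\ref{ssec:tt}, the image of $e_i$ crosses
$e_{i+1}$ for $i<k$, and the image of $e_k$ crosses $e_k$. So the loop crosses
$e_k=a_{n-1}$ in $G_t$, and it contains $b_1^{\pm M_t}$ in $G_{t-1}$.

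(2) Since $P_s\subset Q_{s-1}$, we may take $g$ to be a cyclically reduced word
in the generators of $Q_r$, where $r\in\{s-1,s\}$. Let $x_j$ be its letter of
largest index. If $g$ is a power of $x_j$, apply (1) with $t=j-k$.

Otherwise put $t=j-n+1$, so that $r-n+2\le t<r$. Then $g$ is a word over $X_t$
that uses $x_j=x_{t+n-1}$ and does not use $x_t$. So it is not conjugate into
$Q_t$. It is not conjugate into $P_t=\langle x_t,w_t^{-1}x_jw_t\rangle$ either,
since setting $x_t=1$ would then make it conjugate to a power of $x_j$. As
$\pow_t(g,X_t)=0$, Lemma~\ref{lem:twist} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arat}]
List the subgroups of rank less than $n$ as $A_1,A_2,\dots$. For all
$i\le|s|$, require $M_s/2$ to be at least the number of vertices of the
Stallings graph of $A_i$ over the inner basis of step $s$.

Fix $A=A_i$. Call $s$ \textbf{bad} if a nontrivial power of $x_s$ is conjugate
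into $A$. No $n$ consecutive integers are bad, because $A$ does not span
$H_1(F_n;\mathbb Q)$. A path reading $x_s^m$ with $|m|\ge M_s/2$ in the
Stallings graph repeats a vertex. So for $|s|\ge i$, with $X$ the inner basis
of step $s$,
\begin{equation}\label{eq:bad}
s\text{ is not bad}\quad\Longrightarrow\quad
\pow_s(g,X)<M_s/2\ \text{ for all }g\in A .
\end{equation}
For such an $s$, Lemma~\ref{lem:twist} shows that every $g\in A$ conjugate into
neither $P_s$ nor $Q_s$ satisfies $\|g\|_T\ge c_s(T)$, in any tree $T$.

\emph{The folding sequence.} Choose $s\le-i$ that is not bad. For $t\le0$ the
basis $X_{t-1}$ is outer. So by Lemma~\ref{lem:elliptic}(2), each remaining
nontrivial element of $A$ has length at least $c_t(T^-)$ for some
$t\in[s-k-1,s]$. These finitely many constants are positive by
Theorem~\ref{thm:fold}.

\emph{The unfolding sequence.} For $t\ge1$ the basis $X_{t-1}$ is inner. If $j$
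is bad, then Lemma~\ref{lem:elliptic}(1) and \eqref{eq:bad} show that every
$t\in[i,j-k]$ is bad. So only finitely many positive integers are bad. Choose
an even $s$ such that $s-k-1$ exceeds $i$ and all of them. By
Lemma~\ref{lem:elliptic}(2) and \eqref{eq:bad}, no nontrivial element of $A$ is
conjugate into $P_s$ or $Q_s$. So all of them have length at least $c_s(T^+)$,
which is positive by Theorem~\ref{thm:unfold}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorem~\ref{thm:upper} gives the upper bounds. For fast exponents, $T^-$ and
$T^+$ are free and arational by Theorem~\ref{thm:arat}. By
Theorem~\ref{thm:fold}, $T^-$ has at least $2n-2$ classes of ergodic length
measures. By Theorem~\ref{thm:unfold}, $T^+$ has at least $2n-2$ classes of
ergodic dual currents, and these are nonatomic because $T^+$ is free.
\end{proof}

\end{document}
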